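\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cost}{\mathit{Cost}}
\newcommand{\Toll}{\mathit{Toll}}
\newcommand{\Opt}{\mathit{OptCost}}
\newcommand{\rate}{\mathit{rate}}
\newcommand{\In}{\mathit{In}}
\newcommand{\Read}{\mathit{Read}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\Init}{\mathit{Init}}
\newcommand{\Fin}{\mathit{Fin}}
\newcommand{\qi}{q_{\mathit{init}}}
\newcommand{\qf}{q_{\mathit{fin}}}
\newcommand{\up}{{\uparrow}}
\DeclareMathOperator{\sgn}{sgn}

\title{Priced Timed Petri Nets, One Time Unit at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
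\noindent
In a priced timed Petri net, tokens have real-valued ages, arcs restrict these
ages to intervals, and one pays both for firing transitions and for storing
tokens. Abdulla and Mayr proved that, for non-negative prices, one can compute
the infimum of the costs of reaching a given control-state.

We give a short proof of their theorem for the full model, including read-arcs,
strict inequalities and new tokens of nondeterministic age. An averaging
argument shows that storage may be charged at integer points in time only. We
then describe the effect of one whole time unit by a counter automaton with one
zero-tested counter, and finish with a single backward search. The only results
used without proof are Higman's Lemma and the decidability of reachability for
Petri nets with one inhibitor arc. The original proof uses both as well.
\end{abstract}

\section{Introduction}

Timed Petri nets extend Petri nets by giving every token an age, which
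transitions can test against intervals. Since tokens can be created freely,
such a net has unboundedly many real-valued clocks. Control-state reachability
is nevertheless decidable \cite{AN01}: if one sorts the tokens by the fractional
parts of their ages, markings become words of multisets, and these are
well-quasi-ordered.

Prices were first added to timed automata, which have a fixed number of clocks.
There the optimal cost of reaching a state is computable, because it is
approached by computations whose delays are almost integers; see \cite{BBBR07}
and the references therein.

\emph{Priced Timed Petri Nets} (PTPN) combine the two models. Abdulla and Mayr
showed that the optimal cost of reaching a control-state is computable, first
for discrete time \cite{AM09} and then for continuous time \cite{AM11,AM13}.
The main obstacle is that prices destroy monotonicity, since an additional token
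can make a delay unaffordable. In fact, reachability for Petri nets with one
inhibitor arc reduces to the question whether the optimal cost is zero
\cite[Section~7.1]{AM13}. So every proof of the theorem must either use or
reprove the decidability of that problem \cite{Rei08,Bon11}.

To our knowledge, the only proof for continuous time is that of
\cite[Sections 3--9]{AM13}, of which \cite{AM12} is an informal account. It
uses a class of totally unimodular matrices to make all ages almost integral,
and passes to an abstract net with four types of delay, two of length almost
$0$ and two of length almost $1$. An abstract phase construction then separates
the long delays from the other steps. The reachability queries of this
construction are encoded into a class of transfer nets, with a system of debts
for tokens that are used before the simulation has generated them. Finally, the
transfer nets are reduced to nets with one inhibitor arc.

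\paragraph{Our contribution.}
We prove the same theorem (Theorem~\ref{thm:main}) from four short lemmas. Two
changes of viewpoint account for the simplification.

First, we leave the delays arbitrary and change the cost function instead:
storage is paid for only when the global time reaches an integer. This
preserves the optimum, and it cuts a computation into \emph{rounds} of one time
unit, all of the same kind. No polyhedra, error estimates or types of delay are
needed, and there is only one transition relation to search.

Secondly, every token gets a \emph{cell}, which exists before the token is
created and remains after it is consumed. A round then merely relabels a fixed
word. An automaton can guess all cells at the start, and check each guess when
it reads that cell. This treats input-arcs, read-arcs and output-arcs alike, and
replaces the transfer nets and the debts by a three-step program.

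\paragraph{Outline of the Techniques.}
Section~\ref{sec:ptpn} defines the problem. Section~\ref{sec:toll} moves the
storage costs to integer times. The rounding used there is the digitization of
Henzinger, Manna and Pnueli \cite{HMP92}, which was applied to costs under
non-strict constraints in \cite{KNPS06}. Averaging over the rounding threshold
is a standard device in randomized rounding \cite{BTV99}.

Section~\ref{sec:dial} describes rounds on words. The words are a variant of
those in \cite{AN01}, and our blank cells resemble the idle processes of timed
networks \cite{AJ03}. Section~\ref{sec:aut} shows that a counter automaton
recognizes the rounds. It reads pairs of words as in regular model checking
\cite{BJNT00}, and counts identical objects as in \cite{GS92}.

Section~\ref{sec:main} runs the backward search for well-structured transition
systems \cite{ACJT00,FS01}. It finds new elements one by one through emptiness
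queries, which is the idea of the generalized Valk--Jantzen construction of
\cite[Section~6.1]{AM13}; see also \cite{VJ85,Gou09}. We take three more ideas
from \cite{AM13}: keeping the remaining budget in the control, ordering
configurations by the insertion of free tokens, and reading a configuration
during the simulation while one zero test makes all tokens of integer age
advance together. No lemma of \cite{AM13} is used.

\section{Priced Timed Petri Nets}\label{sec:ptpn}

\subsection{Preliminaries}

An \emph{interval} is an open, closed or half-open interval of non-negative
reals whose lower end is in $\N$ and whose upper end is in $\N\cup\{\infty\}$.
All multisets are finite, and $+$ denotes their sum. We write
$\sgn(x)\in\{-1,0,1\}$ for the sign of $x$.

A quasi-order $\le$ is a \emph{well-quasi-order} (wqo) if every infinite
sequence $a_1,a_2,\dots$ has indices $i<j$ with $a_i\le a_j$. A word
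$a_1\cdots a_n$ \emph{embeds} into a word $b_1\cdots b_m$ if there are
$j_1<\dots<j_n$ with $a_i\le b_{j_i}$ for all $i$.

\begin{thm}[Higman \cite{Hig52}]\label{thm:higman}
If $\le$ is a wqo on $A$, then embedding is a wqo on $A^*$.
\end{thm}

A \emph{counter automaton} is a nondeterministic finite automaton with finitely
many counters over $\N$, which are initially zero. A step may read an input
letter, increment a counter, decrement a positive counter, or test whether one
distinguished counter $z$ is zero. No other counter can be tested. A word is
accepted if some run on it ends in an accepting state with all counters zero.

\begin{thm}[Reinhardt \cite{Rei08}; see also Bonnet \cite{Bon11}]\label{thm:zero}
It is decidable whether a counter automaton accepts some word.
\end{thm}

If one ignores the input, this is the reachability problem for Petri nets with
one inhibitor arc. (All tests of $z$ can share one transition, by storing the
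state to return to in extra places.)

\subsection{Nets, Computations and Costs}

We use the model of \cite{AM13}. A PTPN $(Q,P,T,\Cost)$ consists of finite sets
of control-states, places and transitions, and a function
$\Cost:P\cup T\to\N$. A transition has the form $t=(q,q',\In,\Read,\Out)$, where
$q,q'\in Q$ and $\In,\Read,\Out$ are multisets of \emph{arcs}. An arc is a pair
$(p,I)$ of a place and an interval.

A \emph{token} is a pair $(p,x)$ of a place and an age $x\in\R_{\ge0}$. It
\emph{matches} the arcs $(p,I)$ with $x\in I$. A \emph{marking} is a multiset of
tokens. It matches a multiset of arcs if there is a bijection between the two
under which every token matches its arc. The \emph{rate} of a marking $M$,
written $\rate(M)$, is the sum of $\Cost(p)$ over its tokens $(p,x)$, counted
with multiplicity.

A \emph{configuration} is a pair $(q,M)$ of a control-state and a marking. A
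\emph{computation} is a finite sequence of steps of the following two kinds, and
its cost is the sum of their costs.
\begin{itemize}
\item A \emph{delay} of length $x>0$ from $(q,M)$ adds $x$ to all ages. It costs
$x\cdot\rate(M)$.
\item A \emph{firing} of $t=(q,q',\In,\Read,\Out)$ leads from
$(q,M^{\mathit{in}}+M^{\mathit{read}}+M)$ to
$(q',M^{\mathit{out}}+M^{\mathit{read}}+M)$, where $M$ is any marking and
$M^{\mathit{in}},M^{\mathit{read}},M^{\mathit{out}}$ match $\In,\Read,\Out$,
respectively. It costs $\Cost(t)$.
\end{itemize}

\subsection{The Priced Coverability Problem}

Given a PTPN and control-states $\qi,\qf$, let $\Opt$ be the infimum of the
costs of the computations that lead from $(\qi,\emptyset)$ to a configuration
with control-state $\qf$. If there are none, then $\Opt=\infty$. The problem is
to compute $\Opt$. We assume $\qi\ne\qf$, since otherwise $\Opt=0$.

\subsection{A Running Example}

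Take two places with $\Cost(p_1)=2$ and $\Cost(p_2)=0$, and two transitions of
cost zero. The transition $t_1$ leads from $\qi$ to a third control-state $q$,
and has the output-arcs $(p_1,[0,0])$ and $(p_2,(0,1))$. The transition $t_2$
leads from $q$ to $\qf$, and has the input-arc $(p_1,(1,2))$ and the read-arc
$(p_2,[2,2])$. If the token on $p_2$ is created with age $x\in(0,1)$, then the
net must wait for $2-x$ time units, at cost $4-2x$. Thus $\Opt=2$, although no
computation reaches $\qf$ at this cost.

\section{Charging Costs at Integer Dates}\label{sec:toll}

We first pass from ages to absolute time, so that tokens do not change during
delays. A token on $p$ that has age $x$ at date $\tau$ is from now on written as
$(p,b)$, where $b=\tau-x\in\R$ is its \emph{birth date}. (If the token is created
with a positive age, its birth date precedes its creation.) It matches the arc
$(p,I)$ \emph{at date $\tau$} if $\tau-b\in I$. A \emph{schedule} is a sequence
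\[
\pi:\quad(\qi,\emptyset)\xrightarrow{t_1,\tau_1}(q_1,M_1)
\xrightarrow{t_2,\tau_2}\cdots\xrightarrow{t_n,\tau_n}(q_n,M_n)
\]
with $q_n=\qf$ and real numbers $\tau_1\le\dots\le\tau_n$, whose $j$-th step is a
firing of $t_j$ with the arcs matched at date $\tau_j$. The \emph{dates} of $\pi$
are the $\tau_j$ and the birth dates of all its tokens. We define
\begin{align*}
\Cost(\pi)&=\sum_{j=1}^{n}\Cost(t_j)
 +\sum_{j=1}^{n-1}(\tau_{j+1}-\tau_j)\cdot\rate(M_j),\\
\Toll(\pi)&=\sum_{j=1}^{n}\Cost(t_j)
 +\sum_{j=1}^{n-1}\bigl(\lfloor\tau_{j+1}\rfloor-\lfloor\tau_j\rfloor\bigr)
 \cdot\rate(M_j).
\end{align*}
A schedule is just a computation that begins and ends with a firing, written in
absolute time. Delays before the first firing are free, and delays after the last
one can be dropped. Hence $\Opt$ is the infimum of $\Cost(\pi)$ over all
schedules.

The \emph{toll} is a natural number. It charges one full time unit of storage
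whenever the date reaches an integer, and nothing for storage in between.

\begin{lem}\label{lem:toll}
$\Opt$ is the least toll of a schedule, or $\infty$ if there is no schedule.
\end{lem}

\begin{proof}
Let $f:\R\to\R$ be strictly increasing with $f(x+1)=f(x)+1$. For reals $\tau,b$
and every integer $c$ we have
\[
\sgn(\tau-b-c)=\sgn\bigl(f(\tau)-f(b+c)\bigr)=\sgn\bigl(f(\tau)-f(b)-c\bigr).
\]
So $\tau-b$ and $f(\tau)-f(b)$ lie in the same intervals. Therefore, applying $f$
to all dates of a schedule $\pi$ yields a schedule $f(\pi)$ with the same
transitions and rates. We use this twice.

First take $f_\theta(x)=x+\theta$. Since
$\int_0^1\lfloor x+\theta\rfloor\,d\theta=x$ for every real $x$, we have
\[
\int_0^1\Toll(f_\theta(\pi))\,d\theta=\Cost(\pi).
\]
So some schedule has toll at most $\Cost(\pi)$. As $\pi$ is arbitrary, the least
toll is at most $\Opt$.

Now take $g_\epsilon(x)=(1-\epsilon)\lfloor x\rfloor+\epsilon x$ with
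$0<\epsilon<1$. Then
\[
\Opt\le\Cost(g_\epsilon(\pi))=(1-\epsilon)\cdot\Toll(\pi)+\epsilon\cdot\Cost(\pi).
\]
Letting $\epsilon\to0$ gives $\Opt\le\Toll(\pi)$ for every schedule $\pi$.
\end{proof}

\section{Abstracting Markings by Dials}\label{sec:dial}

Fix a threshold $v\in\N$, and a positive integer $K$ larger than all finite ends
of the intervals in the net. We want to decide whether some schedule has toll at
most $v$.

Think of a clock face whose hand makes one turn per time unit. Every token sits at
the fractional part of its birth date and never moves. To compare its age with an
integer, it suffices to know how many turns ago it was born, and whether the hand
is before it, on it, or past it. We record this information in a word.

\subsection{Dials and Rounds}

The set of \emph{labels} is $\Sigma=(P\times\{0,\dots,K\})\cup\{\bot\}$. Let
\[
\rate(p,d)=\Cost(p),\qquad \rate(\bot)=0,\qquad
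(p,d)^+=(p,\min(d+1,K)),\qquad \bot^+=\bot.
\]
A \emph{dial} is a word $w=u_1\#u_2\#\cdots u_m\#$ with $m\ge1$ and
$u_i\in\Sigma^*$. We call the possibly empty word $u_i$ its $i$-th \emph{slot},
and the positions within the slots its \emph{cells}. A cell labeled $\bot$ is
\emph{blank}. We write $\rate(w)$ for the sum of the rates of all cells, and $w^+$
for the dial obtained by replacing every label $a$ with $a^+$.

When the hand is at slot $h$, the cells of slot $i$ are on \emph{side}
$\sgn(h-i)$. A label \emph{fits} the arc $(p,I)$ on side $\sigma$ if it has the
form $(p,d)$ with $d+\sigma/2\in I$.

\begin{defi}\label{def:round}
A \emph{state} is a triple $(q,y,w)$ of a control-state, a \emph{budget}
$y\in\{0,\dots,v\}$ and a dial. There are two kinds of moves from $(q,y,w)$, each
allowed only if the budget stays non-negative.
\begin{itemize}
\item A \emph{tick} leads to $(q,y-\rate(w),w^+)$.
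\item A \emph{firing} of $t=(q,q',\In,\Read,\Out)$ \emph{at slot $h$} leads to
$(q',y-\Cost(t),w')$. To obtain $w'$, put the hand at slot $h$ and choose pairwise
distinct cells, one for each arc of $t$. The cell of an input-arc must have a
fitting label, and becomes blank. The cell of a read-arc must have a fitting
label, and keeps it. The cell of an output-arc must be blank, and receives a
fitting label. Here `fitting' refers to the arc and to the side of the cell. All
other cells are unchanged.
\end{itemize}
A \emph{round} consists of a tick, then any number of firings at slot $1$, then
any number at slot $2$, and so on up to the last slot. We write $s\Rightarrow s'$
if a round leads from $s$ to $s'$.
\end{defi}

Let $\Init$ be the set of states $(\qi,v,w)$ in which all cells are blank, and let
$\Fin$ be the set of states with control-state $\qf$.

\begin{lem}\label{lem:dial}
There is a schedule of toll at most $v$ iff some sequence of rounds leads from a
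state in $\Init$ to a state in $\Fin$.
\end{lem}

\begin{proof}
Suppose that numbers $0\le\phi_1<\dots<\phi_m<1$ are given, and let $k\in\Z$. To a
token $(p,\ell+\phi_i)$ with an integer $\ell\le k$ we assign the slot $i$ and the
\emph{$k$-label} $(p,\min(k-\ell,K))$. A dial $w$ with $m$ slots
\emph{$k$-represents} $M$ if there is a bijection from the tokens of $M$ to the
non-blank cells of $w$ that maps every token to a cell with its slot and its
$k$-label. We need two facts.
\begin{enumerate}
\item[(A)] If $w$ $k$-represents $M$, then $\rate(w)=\rate(M)$, and $w^+$
$(k+1)$-represents $M$.
\item[(B)] A token $(p,\ell+\phi_i)$ with $\ell\le k$ matches an arc at date
$k+\phi_h$ iff its $k$-label fits this arc on side $\sgn(h-i)$.
\end{enumerate}
Fact (A) is immediate. For (B) we must compare the two numbers
\[
(k-\ell)+(\phi_h-\phi_i)\qquad\text{and}\qquad\min(k-\ell,K)+\sgn(h-i)/2 .
\]
If $k-\ell\ge K$, then both exceed $K-1$, and hence all finite ends of intervals
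in the net. Otherwise they are equal, or lie strictly between the same two
consecutive integers. This proves (B).

Now let $\pi$ be a schedule of toll at most $v$, and let $\phi_1<\dots<\phi_m$ be
the fractional parts of its dates. Start in the state in $\Init$ that has $m$
slots, each with as many cells as $\pi$ creates tokens. Perform rounds numbered
$k=\lfloor\tau_1\rfloor,\dots,\lfloor\tau_n\rfloor$. In round $k$, copy each firing
of date $k+\phi_h$ by a firing at slot $h$, in the order of $\pi$. For input-arcs
and read-arcs, use the cells of the tokens concerned. A created token
$(p,\ell+\phi_i)$ has non-negative age, so $\ell\le k$, and we write its $k$-label
into a blank cell of slot $i$. By induction, using (A) and (B), all these labels
fit, and from the tick of round $k$ until the next tick the dial $k$-represents
the current marking. The first tick is free. Between the $j$-th firing and the
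next there are $\lfloor\tau_{j+1}\rfloor-\lfloor\tau_j\rfloor$ ticks, each of which
costs $\rate(M_j)$. So exactly $\Toll(\pi)$ is deducted from the budget. Hence all
moves are allowed, and we end in $\Fin$.

Conversely, take a sequence of rounds from $\Init$ to $\Fin$, numbered
$k=1,2,\dots$, on dials with $m$ slots. Let $\phi_i=(i-1)/m$. Copy each firing at
slot $h$ in round $k$ by a firing at date $k+\phi_h$. For input-arcs and read-arcs,
use the tokens of the chosen cells. When a blank cell of slot $i$ receives the
label $(p,d)$, create the token $(p,k-d+\phi_i)$, whose $k$-label is $(p,d)$. Again
by (A) and (B), all these tokens match their arcs, and the dial keeps representing
the current marking. The firing dates do not decrease, so we obtain a schedule. By
the same count of ticks, its toll is at most the amount deducted from the budget,
which is at most $v$.
\end{proof}

\subsection{The Running Example (cont.)}

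Fire $t_1$ at date $0.2$, creating the tokens $(p_1,0.2)$ and $(p_2,-0.3)$, and fire
$t_2$ at date $1.7$. This schedule has cost $3$ and toll $2=\Opt$. Its fractional
parts are $\phi_1=0.2$ and $\phi_2=0.7$. For $v=2$, and omitting unused cells, it
corresponds to the two rounds
\[
\bigl(\qi,\,2,\,\bot\#\bot\#\bigr)\ \Rightarrow\
\bigl(q,\,2,\,(p_1,0)\#(p_2,1)\#\bigr)\ \Rightarrow\
\bigl(\qf,\,0,\,\bot\#(p_2,2)\#\bigr).
\]
The first round fires $t_1$ at slot $1$, and $(p_2,1)$ fits because
$1-\frac12\in(0,1)$. The second round pays $2$ for its tick, which yields the dial
$(p_1,1)\#(p_2,2)\#$. It then fires $t_2$ at slot $2$, using
$1+\frac12\in(1,2)$ and $2+0\in[2,2]$.

\section{Encoding Rounds by Counter Automata}\label{sec:aut}

We identify a state $(q,y,w)$ with the word that consists of the letter $(q,y)$
followed by $w$. Then the set of all states and the sets $\Init$ and $\Fin$ are
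regular languages. A round changes neither the length of this word nor the
positions of the symbols $\#$. For words $s,s'$ of equal length, let $s\otimes s'$
be the word of pairs whose first components spell $s$ and whose second components
spell $s'$.

\begin{lem}\label{lem:aut}
One can construct a counter automaton that accepts
$\{s\otimes s'\mid s\Rightarrow s'\}$.
\end{lem}

\begin{proof}
The finite control checks that the input has the form $s\otimes s'$ for states
$s=(q,y,w)$ and $s'=(q',y',w')$ with the symbols $\#$ in the same positions. So for
every cell the input has a letter $(a,a')\in\Sigma^2$, which gives its labels in
$w$ and $w'$. The automaton reads and remembers the first letter. It also keeps a
current control-state and budget in its finite control. These are initially
$(q,y)$, and the automaton blocks if the budget would become negative.

The effect of a firing depends only on the labels and sides of the chosen cells. So
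we can represent the cells by an unordered heap of \emph{pebbles}. A pebble has a
fixed \emph{tag} in $\Sigma^2$, a current label in $\Sigma$, and a side in
$\{-1,0,1\}$. For each of the $3|\Sigma|^3$ kinds of pebble, one counter holds the
number of pebbles of that kind. The additional counter $z$ holds the total number
of pebbles on side $0$. The automaton runs the following nondeterministic program.
\begin{enumerate}
\item Any number of times: choose $(a,a')\in\Sigma^2$, subtract $\rate(a)$ from the
budget, and create a pebble with tag $(a,a')$, label $a^+$ and side $-1$.
\item For each slot of the input in turn:
\begin{enumerate}
\item For each cell of the slot, read its letter $(a,a')$, and move one pebble with
tag $(a,a')$ from side $-1$ to side $0$.
\item Perform any number of firings as in Definition~\ref{def:round}, with pebbles
in place of cells.
\item Move pebbles from side $0$ to side $1$, one at a time. Then test that $z=0$,
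and read the letter $(\#,\#)$.
\end{enumerate}
\item Any number of times: remove a pebble on side $1$ whose label equals the second
component of its tag. Accept if no pebble is left and the current control-state and
budget are $(q',y')$.
\end{enumerate}
A firing in step 2(b) leaves tags and sides unchanged, and there are finitely many
choices for the old and new kinds of its pebbles. To implement a choice, the
automaton first decrements the counters of all the old kinds, which ensures that
the pebbles are distinct, and then increments those of the new kinds. The condition
that no pebble is left is the requirement that all counters be zero on acceptance.
So the program is a counter automaton.

Suppose that $s\Rightarrow s'$. Create one pebble for each cell, tagged with the
input letter of that cell, and move it to side $0$ when that cell is read. In step
2(b) for slot $h$, copy the firings that the round performs at slot $h$. At the end
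every pebble is on side $1$ and has the label of its cell in $w'$. So all pebbles can
be removed, and the run accepts.

Conversely, consider an accepting run on $s\otimes s'$. We follow individual pebbles
through the run, picking an arbitrary pebble of the required kind whenever one is
needed. Every pebble is created on side $-1$ and removed on side $1$, so it is moved
in step 2(a) exactly once. Each cell causes exactly one such move. This gives a
bijection between pebbles and cells, under which the tag of a pebble is the input
letter of its cell. During step 2(b) for slot $h$, the pebble of a cell in slot $i$
is on side $-1$ if $i>h$, on side $0$ if $i=h$, and, because of the zero tests, on
side $1$ if $i<h$. So its side is $\sgn(h-i)$. Now regard the current label of each
pebble as the label of its cell. Then step~1 performs the tick from $s$, step 2(b)
for slot $h$ performs firings at slot $h$, and step~3 verifies that the resulting
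state is $s'$. Hence $s\Rightarrow s'$.
\end{proof}

\section{The Main Result}\label{sec:main}

It remains to search backwards from $\Fin$. Adding a cell of positive rate to a state
may disable a round, but adding a cell of rate zero never does. For states $s$ and
$r$, we write $s\sqsubseteq r$ if $r$ is obtained from $s$ by inserting empty slots,
and then inserting cells of rate zero into old or new slots. This is a quasi-order.
Let $s\up=\{r\mid s\sqsubseteq r\}$. A set $U$ of states is \emph{upward closed} if
$s\up\subseteq U$ for all $s\in U$.

\begin{lem}\label{lem:order}
The relation $\sqsubseteq$ satisfies the following.
\begin{enumerate}
\item[(1)] Given a state $s$, one can construct a finite automaton for $s\up$.
\item[(2)] If $s\Rightarrow s'$ and $s\sqsubseteq r$, then $r\Rightarrow r'$ for some
$r'$ with $s'\sqsubseteq r'$.
\item[(3)] It is a wqo on the set of states whose dial has rate at most $v$.
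\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $Z$ be the set of labels of rate zero, let $E=(Z^*\#)^*$, and let
$L(a_1\cdots a_n)=Z^*a_1Z^*\cdots a_nZ^*$. For $s=(q,y,u_1\#\cdots u_m\#)$ we have
\[
s\up=(q,y)\;E\;L(u_1)\#\;E\;\cdots\;L(u_m)\#\;E .
\]

(2) The tick costs the same in $r$ as in $s$. After it, perform the same firings at
the old slots and on the old cells. The old slots keep their relative order, so the
sides of these cells are as before. The inserted cells are affected only by the tick,
which preserves their rate zero.

(3) An infinite sequence of such states has an infinite subsequence in which the
control-state, the budget and the rate are constant. View a dial as a word of slots,
that is, as an element of $(\Sigma^*)^*$. Apply Theorem~\ref{thm:higman} twice,
starting from equality on the finite set $\Sigma$. This gives a state $s$ in the
subsequence and a later state $r$ that is obtained from $s$ by inserting slots and
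cells. The two dials have the same rate, and rates are non-negative, so every
inserted cell has rate zero. Thus $s\sqsubseteq r$.
\end{proof}

\begin{thm}[Abdulla and Mayr \cite{AM11,AM13}]\label{thm:main}
Given a PTPN and control-states $\qi$ and $\qf$, the value $\Opt$ belongs to
$\N\cup\{\infty\}$ and is computable.
\end{thm}

\begin{proof}
The first claim follows from Lemma~\ref{lem:toll}. Let $v\in\N$. By
Lemmas~\ref{lem:toll} and~\ref{lem:dial}, we have $\Opt\le v$ iff $\Fin$ is reachable
from $\Init$ by rounds. We decide this as follows.
\begin{quote}
Start with $U:=\Fin$. While there is a round $s\Rightarrow s'$ with $s\notin U$ and
$s'\in U$, pick one and set $U:=U\cup s\up$. When there is none, answer yes iff
$U\cap\Init\neq\emptyset$.
\end{quote}

\emph{Every step is effective.} By Lemma~\ref{lem:order}(1), we always have a finite
automaton for $U$. Take the product of the counter automaton of Lemma~\ref{lem:aut}
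with a finite automaton that checks $s\notin U$ and $s'\in U$. By
Theorem~\ref{thm:zero}, we can decide whether this product accepts some word
$s\otimes s'$. If it does, we find one by enumerating its runs. The final test
concerns two regular languages.

\emph{The loop terminates.} Let $s_1,s_2,\dots$ be the states $s$ that are picked.
Each of them can pay for a tick, so its dial has rate at most $v$. For $i<j$ we have
$s_i\not\sqsubseteq s_j$, because $s_i\up\subseteq U$ when $s_j$ is picked. By
Lemma~\ref{lem:order}(3), the sequence is finite.

\emph{The answer is correct.} The set $U$ is always upward closed. So when
$s\Rightarrow s'\in U$ is picked, every state in $s\up$ has a round into $U$, by
Lemma~\ref{lem:order}(2). By induction, $\Fin$ is reachable from every state in $U$.
On termination, $U$ contains $\Fin$ and no round enters $U$ from outside. Hence $U$ is
then exactly the set of states from which $\Fin$ is reachable.

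To compute $\Opt$, first run this procedure with $v=0$ on the net in which all costs
are replaced by zero. This decides whether $\qf$ is reachable at all. If it is not,
then $\Opt=\infty$. Otherwise run the procedure on the original net for
$v=0,1,2,\dots$, and return the first $v$ for which the answer is yes.
\end{proof}

\section{Conclusion and Extensions}

Observed once per time unit, a PTPN with a bounded budget is a monotone system on
words, and the states that can still move are well-quasi-ordered. Its one-step
relation is recognized by a counter automaton with one zero-tested counter. The
computability of the optimal cost follows from these facts by a backward search.

Abdulla and Mayr also suggest letting storage costs depend on the control-state
\cite[Section~11]{AM13}. Our proof covers this extension, provided that the set of
places of cost zero is the same in all control-states: one simply evaluates every
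rate in the current control-state. The proviso is used in Lemma~\ref{lem:order}(2),
and it cannot be dropped. Without it, one could test any place for emptiness by
forcing a delay of one time unit in a control-state where only that place has a
positive cost. The halting problem for two-counter machines would then reduce to the
question whether $\Opt=0$.

\end{document}
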